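# Cut elimination for Zermelo set theory by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowek and Miquel presented intuitionistic Zermelo set theory as a rewrite system $\mathsf{IZ}^{\rm mod}$. Their main theorem says that its proofs strongly normalize, provided second-order intuitionistic Zermelo set theory is 1-consistent. We give a short, self-contained proof for the same system under the same hypothesis. We interpret graphs as matrices of reducibility candidates that are invariant under enough transpositions of the nodes. Connectives and quantifiers preserve invariance, so each set-forming operation can be defined by its own rewrite rule, and one lemma covers them all.

## 1. Introduction

Write $\mathsf{IZ}_2$ for the theory $\mathsf{IZ}^{\rm skol2}$ of [1]. It is intuitionistic Zermelo set theory with class variables, separation and class comprehension for all formulas, Strong Extensionality, and Transitive Closure. A theory is *1-consistent* if every $\Sigma^0_1$ sentence it proves is true.

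**Theorem** (Dowek–Miquel [1, Theorem 3]). *If $\mathsf{IZ}_2$ is 1-consistent, then every proof in $\mathsf{IZ}^{\rm mod}$ is strongly normalizing.*

The hypothesis is a theorem of ZF, so the full content is that the implication is provable in arithmetic. We prove it in that form. The separate results of [1] comparing $\mathsf{IZ}^{\rm mod}$ with axiomatic set theory are neither used nor reproved.

**Previous work.** Crabbé showed that the naive rules for set theory do not normalize (see [1]). Miquel [6, 7] translated set theories into normalizing type theories, using Aczel's view of sets as pointed graphs. As noted in [1], that route to normalization uses stronger assumptions. Moczydłowski [8] proved weak normalization of a calculus for IZF.

For $\mathsf{IZ}^{\rm mod}$, the only earlier proof I know is [1, §5], which rests on the companion paper [2]. It builds a pre-model, in the sense of Dowek and Werner [3], from sets of edges labelled by candidates. It needs projections onto candidates and onto labelled graphs, relocated copies of graphs, an approximation sequence for $<$, and a carrier for each of six constructors. Only the carrier for the union is displayed.

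**What is new** is the pre-model of Section 3.

- Nodes and graphs share one domain, and the six relocation symbols are all the identity. There are no carriers or approximations.
- One symmetry argument handles all six constructors.
- Every rule holds exactly, at all nodes.

The last point also closes a gap. In [1], all pairs of nodes outside some set receive the least candidate, which is never the value of a disjunction. So the constructor rules do not literally hold at those pairs. Changing the default value does not suffice, because the powerset rule prescribes edges depending on $c$ for every graph $c$, including the powerset being defined. Lemma 3 resolves this circularity.

Our construction uses classical logic and a well-ordering. Section 4 removes both by two short general arguments, which take the place of [2].

From [1] we keep the constant interpretation of $I,J,\mathit{Null},\mathit{Nat}$ and the practice of defining a symbol by its rule. The use of invariance is inspired by Fraenkel–Mostowski models. Lemma 3 adapts the standard retraction of a sequence space onto a closed subset [5, §2].

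## 2. The system

$\mathsf{IZ}^{\rm mod}$ is intuitionistic natural deduction, without axioms, modulo the congruence generated by the rules below [1, Table 3]. Its sorts are nodes ($x,y,z$), pointed graphs ($a,b,c$), classes of nodes ($X$), and relations on nodes ($r$). Read $x\,\eta_a\,y$ as "$x$ is a child of $y$ in $a$", and $a/x$ as "$a$ re-rooted at $x$". The symbol $\rho$ maps graphs to nodes, and $o,0$ are node constants.

**(R1)** $i'(ix)\to x$, $\ j'(jx)\to x$, $\ \rho'(\rho a)\to a$, $\ \mathit{Pred}(Sx)\to x$, $\ \mathit{Nat}(Sx)\to\mathit{Nat}(x)$.

The atoms $I(ix),J(jx),\mathit{Null}(0),\mathit{Nat}(0)$ rewrite to $\top$. The atoms $I(jx),I(o),J(ix),J(o),\mathit{Null}(Sx)$ rewrite to $\bot$.

**(R2)** $x=y\to\forall X\,(\mathrm{mem}(x,X)\Rightarrow\mathrm{mem}(y,X))$, $\quad x<0\to\bot$, $\quad x<Sy\to x<y\lor x=y$.

**(R3)** $x\,\eta_{a/z}\,y\to x\,\eta_a\,y$, $\quad\mathrm{root}(a/x)\to x$, $\quad(a/x)/y\to a/y$.

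**(R4)** $a\in b\to\exists x\,(x\,\eta_b\,\mathrm{root}(b)\land a\approx b/x)$, and
$$
\begin{aligned}
a\approx b\to\exists r\,\big(&\mathrm{rel}(\mathrm{root}(a),\mathrm{root}(b),r)\\
&\land\forall xx'y\,(x'\eta_a x\land\mathrm{rel}(x,y,r)\Rightarrow\exists y'(y'\eta_b y\land\mathrm{rel}(x',y',r)))\\
&\land\forall yy'x\,(y'\eta_b y\land\mathrm{rel}(x,y,r)\Rightarrow\exists x'(x'\eta_a x\land\mathrm{rel}(x',y',r)))\big).
\end{aligned}
$$

**(R5)** For each constructor $K$ below, $\mathrm{root}(K)\to o$ and $x\,\eta_K\,x'\to\Phi_K$. We abbreviate
$$
\mathrm{Copy}_i[A]=\exists yy'\,(x=iy\land x'=iy'\land A),\qquad
\mathrm{Top}[A]=\exists y\,(x=iy\land x'=o\land A).
$$

| $K$ | $\Phi_K$ |
|---|---|
| $\bigcup a$ | $\mathrm{Copy}_i[y\,\eta_a y']\lor\exists yz\,(x=iy\land x'=o\land y\,\eta_a z\land z\,\eta_a\mathrm{root}(a))$ |
| $\{a,b\}$ | $\mathrm{Copy}_i[y\,\eta_a y']\lor\mathrm{Copy}_j[y\,\eta_b y']\lor(x=i\,\mathrm{root}(a)\land x'=o)\lor(x=j\,\mathrm{root}(b)\land x'=o)$ |
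| $\mathfrak P(a)$ | $\mathrm{Copy}_i[y\,\eta_a y']\lor\exists yc\,(x=iy\land x'=j\rho c\land y\,\eta_a\mathrm{root}(a)\land a/y\in c)\lor\exists c\,(x=j\rho c\land x'=o)$ |
| $f_P(\bar b,a)$ | $\mathrm{Copy}_i[y\,\eta_a y']\lor\mathrm{Top}[y\,\eta_a\mathrm{root}(a)\land P(a/y,\bar b)]$ |
| $\Omega$ | $\mathrm{Copy}_i[y<y']\lor\mathrm{Top}[\mathit{Nat}(y)]$ |
| $\mathrm{Cl}(a)$ | $\mathrm{Copy}_i[y\,\eta_a y']\lor\mathrm{Top}[\forall X\,(H\Rightarrow\mathrm{mem}(y,X))]$ |

Here $P$ is any formula of the language $\{\in,\approx\}$ with graph variables only, and $H$ is
$$
\forall z\,(z\,\eta_a\mathrm{root}(a)\Rightarrow\mathrm{mem}(z,X))\land\forall zz'\,(z\,\eta_a z'\land\mathrm{mem}(z',X)\Rightarrow\mathrm{mem}(z,X)).
$$

**(R6)** $\mathrm{mem}(x,\mathsf g_Q(\bar y))\to Q$ and $\mathrm{rel}(x,x',\mathsf g'_Q(\bar y))\to Q$. Here $Q$ is any formula in the displayed variables that contains no symbol $\mathsf g$ or $\mathsf g'$.

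We use the Tait–Girard method in the form given by Dowek and Werner [3]. A proof is included in the Appendix.

**Proposition 1.** *There is a family $B$ of sets of proof terms, with an element $\top=\bot$, binary operations $\Rightarrow,\land,\lor$, and operations $\forall,\exists$ from nonempty subsets of $B$ to $B$, such that the following holds. Suppose a $B$-valued structure with nonempty domains gives the two sides of each rule the same value under every valuation. Then every proof is strongly normalizing.*

Such a structure is a *pre-model*. We write $[A]$ for the value of a formula $A$. A quantifier is evaluated by applying $\forall$ or $\exists$ to the set of values of its instances.

## 3. The pre-model

In this section we reason in ordinary mathematics.

### Nodes and graphs

Let $U_0=\mathbb N$ and $U_{n+1}=\mathcal P(U_n)$. As usual, proof terms are coded by numbers, and finite sequences from $U_0\sqcup\dots\sqcup U_n$ by elements of $U_n$.

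A *word* is a finite sequence $d=(d_0,\dots,d_{m-1})$ with $d_n\in U_{2n+2}$. Write $d|n$ for its first $n$ entries, or for $d$ itself if it is shorter. A *node* is a pair $x=(k,d)$ of a natural number and a word. Its *length* is that of $d$, and $x|n=(k,d|n)$. Let $M$ be the set of nodes. Nodes of length at most $n$ are coded in $U_{2n}$.

Given words with $d|n=d'|n$, consider the permutation of $M$ that exchanges $(k,d)$ with $(k,d')$ for every $k$ and fixes all other nodes. Call it an *$n$-swap*. We allow $d=d'$. Clearly:

- every $(n+1)$-swap is an $n$-swap;
- $n$-swaps fix all nodes of length less than $n$;
- some $n$-swap sends $x$ to $x|n$.

A matrix $E:M^2\to B$ has *level $n$* if $E(\tau x,\tau y)=E(x,y)$ for all nodes $x,y$ and all $n$-swaps $\tau$. A *graph* is a pair $(E,x)$, where $E$ has some level and the *root* $x$ is a node. Let $\mathcal G_n$ be the set of graphs with a matrix of level $n$ and a root of length at most $n$. The set $\mathcal G$ of all graphs is the increasing union of the $\mathcal G_n$.

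If $E$ has level $n$, then $E(x,y)$ depends only on $x|n$, $y|n$, and the bit $e$ telling whether $x$ and $y$ have the same word. Indeed, two pairs with the same data are related by two $n$-swaps: first match the first nodes, then match the second nodes without moving the first. So $E$ is determined by its *table*
$$
\{(x|n,\ y|n,\ e,\ p): x,y\in M,\ p\in E(x,y)\}\subseteq U_{2n}.
$$
Hence the members of $\mathcal G_n$ are coded in $U_{2n+1}$.

For graphs $g,h$, define $[g\approx h]$ and then $[g\in h]$ by the right-hand sides of (R4). In them, $\eta$ is the matrix, $(E,x)/y$ is $(E,y)$, node variables range over $M$, the variable $r$ ranges over $B^{M\times M}$, and $\mathrm{rel}$ is application. These formulas do not quantify over graphs.

**Lemma 2.** *Let $E$ have level $n$ and let $\tau$ be an $n$-swap. Replacing $(E,z)$ by $(E,\tau z)$ in either argument of $\approx$ or $\in$ does not change the value.*

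*Proof.* For the left argument of $\approx$, change the bound variables $x,x',r$ to $\tau x,\tau x',r(\tau\,\cdot,\cdot)$. These changes permute the domains and preserve $E$. The right argument is symmetric. The left argument of $\in$ occurs only as an argument of $\approx$. For the right argument of $\in$, change the bound variable $x$ to $\tau x$ and use the result for $\approx$. ∎

### Naming graphs by nodes

The *$n$-profile* of a graph $h$ is
$$
\mu_n(h)=\{(g,p): g\in\mathcal G_n,\ p\in[g\in h]\}\subseteq U_{2n+1}.
$$

**Lemma 3.** *There are maps $\delta:M\to\mathcal G$ and $\nu:\mathcal G\to M$ such that $\delta(\nu(h))=h$ for all $h$, and $\mu_n(\delta(x))$ depends only on $x|(n+1)$ for all $n$.*

*Proof.* For a graph $h$, take the least $m$ with $h\in\mathcal G_m$ and form the word
$$
w(h)=(\mu_0(h),\dots,\mu_{m-1}(h),\,h),
$$
with each entry tagged as a profile or a graph. If $w(h')$ extends $w(h)$, then $h'=h$.

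Well-order $\mathcal G$. Let $\delta(k,d)$ be the least of the graphs $h$ for which $w(h)$ has the longest possible common prefix with $d$. Let $\nu(h)=(0,w(h))$. Then $\delta(\nu(h))=h$.

Suppose two distinct words have the same truncation $s$ to $n+1$ entries. Then $s$ has length $n+1$. If no $w(h)$ extends $s$, the two words select the same graph. Otherwise they select graphs $h,h'$ such that $w(h)$ and $w(h')$ both extend $s$. If $s_n$ is a profile, then $\mu_n(h)=s_n=\mu_n(h')$. If it is a graph, then $h=s_n=h'$. ∎

### The interpretation

Interpret both the node sort and the graph sort by $M$. Interpret the other two sorts by $B^M$ and $B^{M\times M}$, with $\mathrm{mem}$ and $\mathrm{rel}$ as application. We take the rules in order.

**(R1)** Let $i,i',j,j',\rho,\rho'$ be the identity. Let $I,J,\mathit{Null},\mathit{Nat}$ have the constant value $\top=\bot$. Let $o$ and $0$ both be the node $(0,\text{empty word})$. Put $S(k,d)=(k+1,d)$ and $\mathit{Pred}(k,d)=(\max(k-1,0),d)$.

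**(R2)** Define $[x=y]$ by its rule. Define $<$ by recursion:
$$
[x<(0,d)]=\bot,\qquad[x<(k+1,d)]=[x<(k,d)]\lor[x=(k,d)].
$$

**(R3)** Let $\eta_a$ and $\mathrm{root}(a)$ be the matrix and the root of $\delta(a)$. Put $a/x=\nu(\eta_a,x)$. The three rules hold because $\delta(a/x)=(\eta_a,x)$.

**(R4)** Put $[a\approx b]=[\delta(a)\approx\delta(b)]$ and $[a\in b]=[\delta(a)\in\delta(b)]$.

Rules (R1)–(R4) now hold, and every symbol occurring in a formula $\Phi_K$ has been interpreted.

**Lemma 4.** *For each constructor $K$ and all values of its arguments, the matrix $E_K(x,x')=[\Phi_K]$ has a level.*

*Proof.* Choose $n\ge1$ such that the matrices of the arguments have level $n$ and their roots have length less than $n$. We show that $E_K$ has level $n+1$.

Let $\tau$ be an $(n+1)$-swap. Hold the arguments of $K$ fixed and apply $\tau$ to the values of the other variables, replacing a class $X$ by $X\circ\tau$. Call a formula *invariant* if this never changes its value. Since $\tau$ permutes $M$ and $B^M$, invariance is preserved by the connectives and by quantification over these variables. It remains to check the building blocks of $\Phi_K$.

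1. The atom $\mathrm{mem}(z,X)$ is invariant because $\tau^2$ is the identity. Hence $x=y$ is invariant, and so is $x<y$, by induction on the number component of $y$. The predicate $\mathit{Nat}$ is constant, and $\eta_a,\eta_b$ have level $n$. As $i,j,\rho$ are the identity, each node term in these atoms amounts to a variable, to $o$, or to the root of an argument. The last two are fixed by $\tau$.

2. By Lemma 2, $a/y$ and $a/\tau y$ are interchangeable in the atoms $\approx$ and $\in$. By induction on $P$, the formula $P(a/y,\bar b)$ is invariant.

3. By Lemma 2, $[a/y\in c]=[(\eta_a,\,y|n)\in\delta(c)]$. The graph $(\eta_a,\,y|n)$ lies in $\mathcal G_n$, so this value is determined by $y|n$ and $\mu_n(\delta(c))$. By Lemma 3 it is determined by $y|n$ and $c|(n+1)$, and $\tau$ changes neither. ∎

**(R5)** Interpret $K$ by $\nu(E_K,o)$. This is defined by Lemma 4, and both rules hold because $\delta\circ\nu$ is the identity.

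**(R6)** All symbols allowed in $Q$ are now interpreted. Let $\mathsf g_Q(\bar y)$ be the function $x\mapsto[Q]$, and let $\mathsf g'_Q(\bar y)$ be the function $(x,x')\mapsto[Q]$.

This is a pre-model. By Proposition 1, **every proof in $\mathsf{IZ}^{\rm mod}$ is strongly normalizing.**

## 4. The 1-consistency of $\mathsf{IZ}_2$ suffices

Fix a derivation in $\mathsf{IZ}^{\rm mod}$ with proof term $\pi$. Let $\sigma$ be the $\Sigma^0_1$ sentence "for some $n$, the term $\pi$ has no reduction sequence of length $n$". We construct a proof of $\sigma$ in $\mathsf{IZ}_2$.

Let $T$ be the following classical second-order theory of $U_0\sqcup U_1\sqcup\cdots$. It has variables for individuals and for classes of tuples of individuals. Its symbols are a membership relation $\varepsilon$, the primitive recursive functions, and a type function $t$. We write $u\in U_n$ for $t(u)=n$. The axioms are:

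- **(T1)** The equality axioms; all function symbols take values in $U_0$; the recursion equations and $n+1\ne0$ hold on $U_0$; and $u\mathrel\varepsilon v$ implies $t(v)=t(u)+1$.
- **(T2)** Induction on $U_0$ for classes, and extensionality in each $U_{n+1}$.
- **(T3)** Every formula, with parameters, defines a class.
- **(T4)** For every formula $\varphi$: for all $n$ and all parameters, some $v\in U_{n+1}$ has as members exactly the $u\in U_n$ satisfying $\varphi(u)$.

The theory $T^\prec$ differs in two ways. It has a relation symbol $\prec$, allowed in the schemes, with an axiom saying that $\prec$ well-orders all individuals. Also, (T4) is restricted to formulas with no *free* class variables.

### Step 1: $T^\prec$ proves $\sigma$

We read Section 3 and the Appendix in $T^\prec$. The fixed derivation, with its conversions, involves only finitely many formulas and rules. So each value $[A]$ that is needed has an explicit definition, and the inductions on formulas and derivations take place outside the theory.

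Read members of $B$ as classes of numbers, and $B$-valued functions as classes of tuples. All values $[A]$ then exist by (T3). In the definition of a graph, require the table to be an individual. The level used for this is immaterial, since the tables of one matrix at different levels are definable from each other. Words, nodes and graphs are now coded by individuals, and $\prec$ supplies the well-ordering in Lemma 3.

Apart from routine coding, the only individuals we must form are:

- the table of one graph, say with constant matrix $\top$, so that $\mathcal G$ is nonempty;
- the profiles, defined from $n$ and $h$;
- the tables of the matrices $E_K$, defined from the level and the arguments of $K$.

Class variables occur only bound in these definitions, so the restricted (T4) applies. Thus $T^\prec$ proves that $\pi$ is strongly normalizing. Reduction is finitely branching, so König's lemma gives $\sigma$.

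### Step 2: $T$ proves $\sigma$

We use Zermelo's well-ordering argument [9] as a light substitute for Gödel's $L$. Let $\varphi_1,\dots,\varphi_m$ be the formulas to which Step 1 applies (T4). Work in $T$.

A *stage* is a class $W$ of individuals with a well-ordering that begins with $U_0$ in its usual order. View it as a structure for the language of $T^\prec$, with class variables ranging over all classes of tuples from $W$. A *gap* of $W$ is a tuple $(l,n,\bar p)$, with $1\le l\le m$ and $\bar p$ in $W$, such that
$$
\{u\in W\cap U_n: W\models\varphi_l(u,\bar p)\}
$$
is not in $W$. This set is an individual, by the unrestricted (T4). If $W$ has a gap, let $F(W)$ be the set given by its lexicographically least gap.

Call a stage *good* if each of its elements outside $U_0$ equals $F(V)$, where $V$ is the stage of that element's predecessors. Of two good stages, one is an initial segment of the other. Indeed, if their largest common initial segment $V$ were proper in both, both would continue with $F(V)$.

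So the union $W$ of all good stages, which exists by (T3), is good. It has no gap, since otherwise appending $F(W)$ would give a larger good stage. Hence $W$ satisfies the required instances of (T4).

Every member of an element of $W$ lies in $W$, so $W$ satisfies extensionality. It inherits (T1), induction and (T3), and it is well-ordered. By Step 1, $W\models\sigma$. Since $W$ contains all of $U_0$, we obtain $\sigma$.

### Step 3: $\mathsf{IZ}_2$ proves $\sigma$

We use Friedman's translation [4]. Work in $\mathsf{IZ}_2$ and write $\Diamond\psi$ for $(\psi\Rightarrow\sigma)\Rightarrow\sigma$. Call $\psi$ *stable* if $\Diamond\psi\Rightarrow\psi$. When proving a stable goal, we may replace a hypothesis $\Diamond\psi$ by $\psi$.

Let $U_0=\mathbb N$. Let $U_{n+1}$ be the set of those $x\subseteq U_n$ for which "$u\in x$" is stable for all $u\in U_n$. The finite sequences $(U_0,\dots,U_n)$ exist uniquely by induction, without Replacement. Take as individuals the pairs $(n,x)$ with $x\in U_n$, with the evident $t$, $\varepsilon$ and arithmetic. The arithmetic functions return zero on arguments of nonzero type. Class variables range over all classes.

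Define $\varphi^\Diamond$ by relativizing $\varphi$ to this structure and putting $\Diamond$ before every atom (including $\bot$), disjunction and existential quantifier. This is the Gödel–Gentzen translation with $\sigma$ in place of falsity. So every $\varphi^\Diamond$ is stable, and classical deductions translate to intuitionistic ones. The translated axioms hold:

- **(T1)** These are universal Horn sentences true in the structure. Remove $\Diamond$ from their hypotheses.
- **(T2)** Induction for $X$ follows from induction for $\Diamond X(n)$. For extensionality, remove $\Diamond$ from the hypotheses on types. Membership in the two sets is stable, so they have the same members and are equal.
- **(T3)** Take the class defined by the stable formula $\varphi^\Diamond$.
- **(T4)** Remove $\Diamond$ from the hypotheses on types and take $\{x\in U_n:\varphi^\Diamond((n,x))\}$. It lies in $U_{n+1}$ by stability.

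Step 2 now gives $\sigma^\Diamond$. Since $\sigma$ is stable, we can remove the occurrences of $\Diamond$ from the existential statement $\sigma^\Diamond$ and obtain $\sigma$.

### Conclusion

Steps 1–3 are primitive recursive constructions of formal proofs. So arithmetic proves that, for every derivation in $\mathsf{IZ}^{\rm mod}$, the corresponding $\sigma$ is a theorem of $\mathsf{IZ}_2$. If $\mathsf{IZ}_2$ is 1-consistent, each such $\sigma$ is true. This proves the Theorem. ∎

We used only ordinary Extensionality, and did not use Transitive Closure.

## Appendix: proof of Proposition 1

This is the standard argument with saturated sets. We use the proof terms of [2, 3], ignoring sorts and writing eliminations on the right:
$$
\begin{aligned}
p,q&::=\alpha\mid\star\mid\lambda\alpha.p\mid\langle p,q\rangle\mid\mathrm{in}_k\,p\mid\lambda x.p\mid\langle t,p\rangle\mid p\cdot e,\\
e&::=q\mid\mathrm{pr}_k\mid[\alpha.q_1,\alpha.q_2]\mid t\mid[x\alpha.q]\mid\mathrm{abort}.
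\end{aligned}
$$
Here $k\in\{1,2\}$, $t$ is a first-order term, and $\star$ proves $\top$. The following reductions are allowed in any context:
$$
\begin{gathered}
(\lambda\alpha.p)\cdot q\rhd p[q/\alpha],\qquad
(\lambda x.p)\cdot t\rhd p[t/x],\qquad
\langle p_1,p_2\rangle\cdot\mathrm{pr}_k\rhd p_k,\\
(\mathrm{in}_k\,p)\cdot[\alpha.q_1,\alpha.q_2]\rhd q_k[p/\alpha],\qquad
\langle t,p\rangle\cdot[x\alpha.q]\rhd q[t/x,p/\alpha].
\end{gathered}
$$

Let SN be the set of strongly normalizing terms, and let $\bar e$ denote a possibly empty list of eliminations. A *safe step* is a step $r\cdot\bar e\rhd r'\cdot\bar e$ that contracts a redex $r$ whose proper subterms are in SN. A *candidate* is a set $X\subseteq\mathrm{SN}$ such that:

- $X$ contains all terms in SN of the form $\alpha\cdot\bar e$ or $\star\cdot\bar e$;
- if $p\rhd p'$ is a safe step and $p'\in X$, then $p\in X$.

Let $B$ be the set of candidates.

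The set SN is a candidate. To see this, let $r\cdot\bar e\rhd r'\cdot\bar e$ be safe, with $r'\cdot\bar e\in\mathrm{SN}$. The components of $r$ and $\bar e$ are in SN, so an infinite reduction of $r\cdot\bar e$ would eventually contract the head redex. It would then reach a reduct of $r'\cdot\bar e$, which is impossible.

A *test* is a pair $(e,Z)$, where $Z\in B$ and the proof terms in $e$ are in SN. A term $p$ *passes* it if $p\cdot e\in Z$. The terms in SN that pass a given family of tests form a candidate, because appending $e$ preserves both the forms in the first clause and safe steps. Define the operations by the following families.

| Value | Tests |
|---|---|
| $\top=\bot$ | $(\mathrm{abort},Z)$ for all $Z\in B$ |
| $X\Rightarrow Y$ | $(q,Y)$ for all $q\in X$ |
| $X_1\land X_2$ | $(\mathrm{pr}_1,X_1)$ and $(\mathrm{pr}_2,X_2)$ |
| $X_1\lor X_2$ | all $([\alpha.q_1,\alpha.q_2],Z)$ with $q_k[p/\alpha]\in Z$ for $k=1,2$ and all $p\in X_k$ |
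| $\forall\mathcal X$ | $(t,X)$ for all terms $t$ and all $X\in\mathcal X$ |
| $\exists\mathcal X$ | all $([x\alpha.q],Z)$ with $q[t/x,p/\alpha]\in Z$ for all $t$ and all $p\in\bigcup\mathcal X$ |

The branches $q_k$ and $q$ are in SN, as one sees by taking $p=\alpha$ and $t=x$.

In a pre-model, congruent formulas have equal values. Suppose $\Gamma\vdash p:A$. Let $v$ be a valuation, and let $\theta$ be a substitution for term and proof variables with $\theta\alpha\in[C]_v$ for each $\alpha:C$ in $\Gamma$. We claim that $\theta p\in[A]_v$, by induction on the derivation.

- Hypotheses and $\star$ are immediate.
- For an introduction, the induction hypothesis shows that $\theta p\in\mathrm{SN}$. It also shows that, for each test $(e,Z)$ defining $[A]_v$, the term $\theta p\cdot e$ reduces into $Z$ by one safe step.
- For an elimination $p=p'\cdot e$, the pair $(\theta e,[A]_v)$ is one of the tests defining the value of the major premise, by the induction hypothesis for any minor premises. The term $\theta p'$ passes it, by the induction hypothesis for the major premise.

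For $\forall$-introduction and $\exists$-elimination, the eigenvariable condition lets us vary $v(x)$ and $\theta x$ freely. For the other two quantifier rules, we use that $[C[t/x]]_v$ is the value of $C$ when $x$ is given the value of $t$.

Candidates contain all proof variables, so we may take $\theta$ to be the identity. Then $p\in[A]_v\subseteq\mathrm{SN}$. ∎
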